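# On Presburger Counting over Transitive Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider modal logic with linear inequalities and congruences on numbers of successors, interpreted over transitive frames. We prove that satisfiability is decidable and ExpSpace-complete, both for finite frames and for frames of arbitrary cardinality. The bound extends to description logics with TBoxes and several transitive roles. For homogeneous constraints, which include the logic ML(#) of cardinality comparison, we prove ExpTime-completeness over transitive frames and over finite preorders.

## 1 Introduction

Counting is one of the most common additions to modal and description logics. Graded modalities compare a number of successors with a constant. *Presburger modal logic* (PML) also compares such numbers with one another and tests them modulo constants. Without frame conditions this comes at no cost: satisfiability remains in PSpace [Demri and Lugiez, 2010], and in ExpTime with TBoxes [Baader, 2017]. Yet many relations along which one wants to count are transitive, as in "most parts of this device are recyclable".

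For graded modalities, transitivity is well understood. Satisfiability is decidable [Kazakov et al., 2007] and NExpTime-complete [Kazakov and Pratt-Hartmann, 2009], and there are tight bounds for query entailment [Gutiérrez-Basulto et al., 2018; Gogacz et al., 2019]. For arithmetic, the evidence has been mostly negative. Comparing counts is undecidable in linear temporal logic [Laroussinie et al., 2010]. The description logic ALCSCC, whose constraints may relate several roles, becomes undecidable with transitive roles [Baader et al., 2025]. The decidable logic of Yanchev [2019] forbids counting on them.

The closest positive result concerns the logic ML(#) of van Benthem and Icard [2023], whose only constraints are $\#\varphi\le\#\psi$. Fu and Zhao [2024; 2025] studied it over several frame classes and left transitivity open. Feng [2026] recently axiomatized it over transitive frames and derived decidability by interleaving proof search with model search. That argument gives no complexity bound, and it covers neither numerical constants nor preorders.

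This paper has two aims. The first is to decide full PML over transitive frames. To our knowledge this was open already for the extension GML(#) of ML(#) by graded modalities. The second is to find the exact complexity of ML(#), including over finite preorders. The table summarizes the results.

| Frames | ML(#) | GML(#), PML |
|---|---|---|
| transitive, finite or arbitrary | ExpTime-complete | ExpSpace-complete |
| finite preorders | ExpTime-complete | ExpSpace-hard |

In Section 3 we show that every model can be replaced by a finite *skeleton*. In a skeleton, exponentially many successors of each world are counted exactly, and all other counts can be repaired by duplicating worlds. Section 4 searches for a skeleton in exponential space. Section 5 treats homogeneous constraints, where preorders need a separate argument because only whole clusters can be duplicated. Section 6 gives the lower bounds. They show that a single constraint "exactly one" raises the complexity of ML(#) from ExpTime to ExpSpace.

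We use several earlier techniques. Closing a set under *relevant successors*, and gluing structures along such sets, comes from Gutiérrez-Basulto et al. [2018] and Gogacz et al. [2019]. There, relevance is read off the at-most restrictions, which successors inherit. Comparisons are not inherited, so we define relevance by a subspace and bound the closure by its dimension. Enlarging the accessibility relation to obtain a finite structure follows Kazakov et al. [2007] and Kazakov and Pratt-Hartmann [2009]. Feng [2026] rescales multiplicities to make them realizable, as we do in Section 5.1.

## 2 Preliminaries

### 2.1 Presburger Modal Logic

*Formulas* and *terms* of PML are given by

$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid s\le t\mid t\equiv_m c,\qquad s,t::=a_0+a_1\#\varphi_1+\dots+a_k\#\varphi_k,$$

where $a_i$, $c$ and $m\ge1$ are natural numbers in binary. Formulas $s\le t$ and $t\equiv_m c$ are *constraints*.

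At a world $x$ of a Kripke model, $\#\varphi$ denotes the cardinality of the set of $\varphi$-worlds in the successor set $R(x)$. Terms are evaluated in cardinal arithmetic. A congruence holds if its term is finite and congruent to $c$ modulo $m$. We use $<$ and $=$ as usual, $\Box\varphi$ for $\#\neg\varphi\le\#\bot$, and $\boxdot\varphi$ for $\varphi\wedge\Box\varphi$.

A formula is *homogeneous* if it has no congruences and $a_0=0$ in all its terms. All formulas of ML(#) are homogeneous. So is $(\#\top\le\#\bot)\vee(\#\top<2\#\top)$, which says that $R(x)$ is finite. Over transitive frames, finite satisfiability therefore reduces to satisfiability, for PML and for its homogeneous fragment.

### 2.2 Types and Models

Fix a formula $\varphi$. Let $\psi_1=\top,\psi_2,\dots,\psi_n$ list its subformulas, together with $t\le s$ for each subformula $s\le t$. A *type* is a vector $\alpha\in\{0,1\}^n$ of truth values that respects $\top$ and the Boolean connectives. We view the set $\mathsf{Tp}$ of types as a subset of $\mathbb Q^n$. The *profile* $\theta(\alpha)$ is the set of listed constraints that are true in $\alpha$. Dropping the constant of a term $t$ gives a linear form $t^\circ$ on $\mathbb Q^n$.

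A *census* $\mu$ assigns a cardinal to each type, and $\vec\mu=\sum_\alpha\mu(\alpha)\alpha$. Its profile $\theta(\mu)$ is the set of listed constraints that hold when each $\#\psi_i$ has the value $\vec\mu_i$. The pointwise order on censuses is well-founded. We often use the following fact.

**(†)** Let $\mu$ be infinite exactly on $I\subseteq\mathsf{Tp}$. A term $t$ is finite under $\mu$ iff $t^\circ$ vanishes on $\operatorname{span}I$. Otherwise its value is $\max\{\mu(\alpha):\alpha\in I,\ t^\circ(\alpha)>0\}$.

A *structure* $(\Delta,R,\tau)$ is a transitive frame, possibly empty, with a labeling $\tau:\Delta\to\mathsf{Tp}$. The census of a set of worlds counts its members of each type, and $\mu_x$ is the census of $R(x)$. Thus $xRy$ implies $\mu_y\le\mu_x$.

A world $x$ is *correct* if $\theta(\tau(x))=\theta(\mu_x)$. From now on, a *model* is a structure in which all worlds are correct, and a *$T$-model* is one that uses only types from $T$. By induction on formulas, $\varphi$ is satisfiable over a transitive frame iff some model on that frame has a world whose type makes $\varphi$ true.

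The *cluster* of $x$ consists of $x$ and all $y$ with $xRy$ and $yRx$. Its members have the same successors. A successor outside the cluster is *strict*.

## 3 Finite Skeleton Property

This section reduces satisfiability to the existence of a finite structure in which only small counts have to be right. Which counts are small depends on the context. For example, at a world with finitely many successors, $(\#p=\#q+1)\wedge\Box(q\to p)$ allows just one successor with $p\wedge\neg q$. Patterns record this information.

**Definition 1.** A *pattern* is a tuple $\pi=(\theta,S,F,I,e)$, where $\theta$ is a set of listed constraints, $I\subseteq F\subseteq S\subseteq\mathsf{Tp}$, $F=S\cap\operatorname{span}F$, and $e$ maps $S\setminus F$ to positive integers.

A census *matches* $\pi$ if it has profile $\theta$ and support $S$, is infinite exactly on $I$, and equals $e$ on $S\setminus F$. The pattern is *elastic* if there are a census $\mu$ and a vector $d\in\mathbb N^{\mathsf{Tp}}$ with support $F\setminus I$ such that $\mu+kd$ matches $\pi$ for all $k\in\mathbb N$.

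We write $\pi'\preceq\pi$ if $S'\subseteq S$, $F'\subseteq F$ and $I'\subseteq I$.

**Lemma 1.** *Let $\pi$ be elastic. Let $\nu$ be a census with support in $S$ that is finite outside $I$ and equals $e$ on $S\setminus F$. Then some $\nu'\ge\nu$ matches $\pi$.*

*Proof.* Take $\mu+kd$ with $k$ above all finite values of $\nu$. Replace its values on $I$ by infinite cardinals above all values of $\nu$, keeping their relative order, ties included. By (†), the profile does not change. ∎

We need a bound of Pottier [1991]. Let $A$ be an integer matrix with $m$ rows, each of 1-norm at most $a$. Then every solution of $Ax=0$ over $\mathbb N$ is a sum of solutions of 1-norm at most $(1+a)^m$.

**Lemma 2.** *There are a number $B=2^{\mathrm{poly}(|\varphi|)}$ and a map $\mu\mapsto\pi(\mu)$ from censuses to elastic patterns with $e\le B$ such that $\mu$ matches $\pi(\mu)$, and $\mu'\le\mu$ implies $\pi(\mu')\preceq\pi(\mu)$.*

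*Proof.* Let $H=2^{\mathrm{poly}(|\varphi|)}$ dominate Pottier's bound for all the systems used below. Put $B_{n+1}=0$, put $B_j=H(1+2^nB_{j+1})$ for $j=n,\dots,0$, and let $B=B_0$.

Call a $j$-dimensional subspace of $\mathbb Q^n$ *heavy* if it is spanned by types $\alpha$ with $\mu(\alpha)>B_j$. Since $B_j$ decreases with $j$, sums of heavy subspaces are heavy. So there is a greatest heavy subspace $U$, and it grows with $\mu$. Let $j=\dim U$. Every type $\alpha\notin U$ has $\mu(\alpha)\le B_{j+1}$, since otherwise $U+\mathbb Q\alpha$ would be heavy.

Let $\pi(\mu)$ be the pattern matched by $\mu$ in which $F=S\cap U$. Only elasticity remains to be shown.

Call a constraint *active* if its terms are finite under $\mu$. By (†), finite changes to $\mu$ outside $I$ affect only active constraints. We describe these by a homogeneous system of equations. It has an unknown $x_\alpha$ for each $\alpha\in S\setminus I$, an unknown $x_0$, and a slack unknown $z$ for each active constraint. For a term $t$ with constant $a_0$, write $\hat t=a_0x_0+\sum_\alpha t^\circ(\alpha)x_\alpha$.

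- A true inequality $s\le t$ gives $\hat s+z=\hat t$.
- A false inequality $s\le t$ gives $\hat t+x_0+z=\hat s$.
- A congruence $t\equiv_m c$ gives $\hat t=rx_0+mz$, where $r$ is the residue of $t$ under $\mu$.

The census $\mu$ yields a solution with $x_0=1$, and all solutions with $x_0=1$ give the active constraints the same truth values.

Split the solution for $\mu$ into solutions of norm at most $H$. At most $1+2^nB_{j+1}$ of them are nonzero at $x_0$ or at a type outside $U$. Together these contribute at most $B_j$ to each unknown. Let $h$ be the sum of the others, restricted to the unknowns $x_\alpha$. Then $h$ is supported in $F\setminus I$, and $\mu+kh$ matches $\pi(\mu)$ for all $k$. Moreover, $h$ is positive on $G\setminus I$, where $G=\{\beta:\mu(\beta)>B_j\}$.

The set $G$ spans $U$. So for each $\alpha\in F\setminus G$ there are integers $q\ge1$ and $\lambda_\beta$ with $q\alpha=\sum_{\beta\in G}\lambda_\beta\beta$. Let $g_\alpha$ be $q$ at $\alpha$, $-\lambda_\beta$ at each $\beta\in G\setminus I$, and zero elsewhere. Then $\vec g_\alpha\in\operatorname{span}I$, so adding $g_\alpha$ changes no finite term. For large $M$, the vector $d=Mh+\sum_\alpha g_\alpha$ is nonnegative with support $F\setminus I$, and it witnesses elasticity. ∎

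**Definition 2.** A *fragment* is a finite structure in which each world $x$ carries an elastic pattern $\pi_x=(\theta_x,S_x,F_x,I_x,e_x)$ with $e_x\le B$, such that

- **(S1)** $\theta_x=\theta(\tau(x))$;
- **(S2)** if $xRy$, then $\tau(y)\in S_x$ and $\pi_y\preceq\pi_x$, and if also $yRx$, then $\pi_y=\pi_x$;
- **(S3)** $x$ has exactly $e_x(\alpha)$ successors of each type $\alpha\in S_x\setminus F_x$.

It is a *skeleton* if, in addition,

- **(S4)** $x$ has a successor of each type in $S_x$.

The *relevant successors* of $x$ form the set $\mathsf{rel}(x)=\{y\in R(x):\tau(y)\notin F_x\}$.

**Theorem 1.** *Let $T\subseteq\mathsf{Tp}$. A type occurs in a $T$-model iff it occurs in a skeleton with types from $T$.*

*Proof.* ($\Rightarrow$) Let $x_0$ be a world of a $T$-model, and put $\pi_x=\pi(\mu_x)$ for all $x$. Define $xR'y$ to hold if

- $\mu_y\le\mu_x$ and $\tau(y)\in S_x$, and
- each $z\in\{y\}\cup R(y)$ with $\tau(z)\notin F_x$ belongs to $\mathsf{rel}(x)$.

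Clearly $R\subseteq R'$. To see that $R'$ is transitive, let $xR'yR'w$. Then $\mu_w\le\mu_x$ and $\tau(w)\in S_y\subseteq S_x$. If $z\in\{w\}\cup R(w)$ has a type outside $F_x\supseteq F_y$, then $z\in R(y)$, and hence $z\in\mathsf{rel}(x)$.

The $R'$-successors of $x$ with a type outside $F_x$ are exactly the members of $\mathsf{rel}(x)$. So (S1)–(S4) hold for $R'$, and it remains to select a finite substructure.

Write $x\sim y$ if $\mu_x=\mu_y$ and $\mathsf{rel}(x)=\mathsf{rel}(y)$. Equivalent worlds have the same $R'$-successors. For each class choose a member $x$ and a finite set $X\subseteq R(x)$ that contains $\mathsf{rel}(x)$ and a world of each type in $S_x$.

For $y\in X$, either $\mu_y<\mu_x$ or $y\sim x$. Indeed, if $\mu_y=\mu_x$, then $\mathsf{rel}(y)$ is a subset of $\mathsf{rel}(x)$ of the same finite size. Start from the class of $x_0$, and repeatedly pass from a class to the classes of the members of its set $X$. By well-foundedness and König's lemma, finitely many classes are reached. Their sets $X$, together with $x_0$, form a skeleton under $R'$.

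($\Leftarrow$) We process the clusters of a skeleton one at a time, successors first, adding new worlds as we go. We maintain two invariants.

1. The census of each unprocessed world $x$ of the skeleton satisfies the assumptions of Lemma 1 for $\pi_x$.
2. All processed worlds and all added worlds are correct, and none of them sees an unprocessed world.

Let $x$ belong to the next cluster $C$. Let $\nu$ be its current census, and take $\nu'$ from Lemma 1. For each $\alpha$ with $\nu'(\alpha)>\nu(\alpha)$, use (S4) to pick an $\alpha$-successor $y$ of $x$ in the skeleton. Create as many *twins* of $y$, of type $\alpha$, as are needed to reach $\nu'(\alpha)$. Make all new twins successors of each world in $Z=C\cup\{z:zRx\}$. Then give each twin the same successors as its original now has.

The relation remains transitive, because $Z$ is closed under predecessors and each member of $Z$ already sees the originals. The worlds in $C$ now have census $\nu'$, so they are correct. Each original lies in $C$ or was processed earlier, so its twins are correct too. Worlds that were processed or added earlier are unaffected.

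A world $z\in Z\setminus C$ gains only successors with types in $F_x\subseteq F_z$. It gains infinitely many only for types in $I_x\subseteq I_z$. So both invariants are preserved, and the final structure is a $T$-model. ∎

## 4 Satisfiability for PML

Skeletons can be large, so we explore them one branch at a time. This requires small pieces and a way of gluing them.

**Lemma 3.** *There is $L=2^{\mathrm{poly}(|\varphi|)}$ such that, for every world $y$ of a skeleton, some set $\mathsf{cl}(y)\subseteq\{y\}\cup R(y)$ of size at most $L$ contains $y$, is closed under $\mathsf{rel}$, and contains a representative of each type in each cluster that it meets.*

*Proof.* Let $w\in\mathsf{rel}(z)$. Then $\operatorname{span}F_w\subseteq\operatorname{span}F_z$. If the two spans are equal, then $\mathsf{rel}(w)\subseteq\mathsf{rel}(z)$, because types in $S_w\setminus F_w$ lie outside $\operatorname{span}F_w$.

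Hence, on a shortest $\mathsf{rel}$-path, the dimension of the span drops at every step except possibly the last. Such a path has at most $n+1$ steps. As $|\mathsf{rel}(z)|\le2^nB$, the closure of $\{y\}$ has at most $(2^nB+1)^{n+1}$ members.

Now add at most $2^n$ representatives for each cluster met. The set remains closed, since all members of a cluster have the same relevant successors. ∎

For fragments, write $K\sqsubseteq K'$ if $K$ is an induced substructure of $K'$ with the same patterns. By (S3), the worlds of $K$ then have no relevant successors in $K'\setminus K$.

**Lemma 4.** *Let $K\sqsubseteq K_1$ and $K\sqsubseteq K_2$, where $K_1$ and $K_2$ share only the worlds of $K$. The transitive closure $K'$ of their union is a fragment, and $K_1,K_2\sqsubseteq K'$.*

*Proof.* Edges within $K$ belong to both $K_1$ and $K_2$. So a shortest path in the union is either a single edge or a path $x,z,y$ with $z\in K$, $x\in K_i\setminus K$, $y\in K_j\setminus K$ and $i\ne j$. In particular, both $K_i$ are induced in $K'$.

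Consider a new edge from $x$ to $y$ through $z$. We have $\pi_y\preceq\pi_z\preceq\pi_x$. Since $y$ is not relevant for $z$, we also have $\tau(y)\in F_z\subseteq F_x$. This gives (S3) and the first part of (S2).

Suppose that $y$ also sees $x$, through $z'\in K$. Then $z$ and $z'$ see each other in $K$. So $x,z$ share a cluster of $K_i$, and $y,z$ share a cluster of $K_j$. Hence $\pi_x=\pi_y$. ∎

Fix $T$, and consider only fragments with types from $T$. A world $x$ is *$k$-extendable* in $K$ if, for each $\alpha\in S_x$, one of the following holds:

- $x$ has an $\alpha$-successor in $K$; or
- $k>0$, and $x$ has an $\alpha$-successor in some $K'\sqsupseteq K$ with at most $L$ new worlds, all of which are $(k-1)$-extendable in $K'$.

**Lemma 5.** *A type occurs in a skeleton iff it occurs in a fragment with at most $L$ worlds, all of which are $2^n$-extendable.*

*Proof.* ($\Rightarrow$) Fix a skeleton, and let $\sigma(x)\le2^n$ be the number of types among the strict successors of $x$. Every union $K$ of sets $\mathsf{cl}(\cdot)$ is a fragment. We show by induction on $k$ that each $x\in K$ with $\sigma(x)\le k$ is $k$-extendable in $K$.

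Suppose that $x$ has no successor of type $\alpha\in S_x$ in $K$. By the choice of representatives, all its $\alpha$-successors in the skeleton are strict. Choose one, $y$, that has no strict $\alpha$-successor itself. Then $\sigma(z)<\sigma(x)$ for all $z\in\mathsf{cl}(y)$, so $K'=K\cup\mathsf{cl}(y)$ is as required. The fragment in the statement is $\mathsf{cl}(x_0)$, for a world $x_0$ of the given type.

($\Leftarrow$) Let all worlds of a set $N$ be $k$-extendable in $K$. We show by induction on $k$ that there is a fragment $K^*\sqsupseteq K$ in which (S4) holds on $N$ and on all worlds outside $K$.

For each $x\in N$ and each missing type, take the fragment $K'$ from the definition. By induction, extend it so that all worlds outside $K$ satisfy (S4). Then glue these finitely many extensions over $K$ using Lemma 4. For $N=K$, the result is a skeleton. ∎

The condition in Lemma 5 can be checked by an alternating machine in exponential time. Each branch has at most $2^n$ rounds, and each round guesses at most $L$ worlds with patterns of exponential size.

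To verify that a pattern is elastic, guess the relative order of the values on $I$. By (†), this settles the inactive constraints. It remains to find the finite part of a matching census and a vector $d$ with support $F\setminus I$. The vector must satisfy $s^\circ(\vec d\,)\le t^\circ(\vec d\,)$ for each true active inequality $s\le t$, and the reverse weak inequality for each false one. Congruences impose no condition on $d$, since $d$ can be multiplied by all the moduli. This is an existential Presburger problem of exponential size, and so is solvable in nondeterministic exponential time.

Alternating exponential time equals ExpSpace [Chandra et al., 1981]. Together with Theorem 1 and the lower bound of Section 6, this gives our main result.

**Theorem 2.** *Satisfiability and finite satisfiability over transitive frames are ExpSpace-complete for PML and for GML(#).*

The result extends to the setting of description logics. Allow several roles, some of them declared transitive, and require each constraint to count successors along a single role. A *TBox* is a finite set of formulas that must hold at every world.

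**Corollary 1.** *In this logic, satisfiability with respect to a TBox is ExpSpace-complete.*

*Proof.* Form types over the subformulas of the whole input. When considering a role $r$, treat the constraints on other roles as propositional variables.

Start with the set $T$ of types that satisfy the TBox. Repeatedly delete a type $\alpha$ if it fails one of the following tests.

- For each transitive role $r$, the type $\alpha$ occurs in a $T$-model for $r$.
- For each other role $r$, some census supported in $T$ has the $r$-profile of $\alpha$.

The first test is Lemma 5, and the second is a special case of the Presburger problem above. So the procedure runs in exponential space. It never deletes a type that is realized in a model of the TBox.

Conversely, start from one world of a surviving type, and *serve* each world once for each role. For a non-transitive role, give the world fresh successors with the required census. For a transitive role $r$, identify the world with a world of the same type in a fresh $T$-model for $r$, all of whose worlds then count as served for $r$. The pieces attached for one transitive role are disjoint, so the role is transitive in the limit. All worlds are correct for all roles. ∎

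## 5 Homogeneous Constraints

In this section $\varphi$ is homogeneous, so scaling a census preserves its profile. We prove the upper bounds of the following theorem.

**Theorem 3.** *For ML(#) and for homogeneous PML, satisfiability is ExpTime-complete over transitive frames, over finite transitive frames, and over finite preorders.*

### 5.1 Transitive Frames

The *shape* of a census $\mu$ is the triple $(\theta(\mu),U,V)$, where $U$ is spanned by the support of $\mu$ and $V$ by the types with infinite count. There are $2^{O(n^2)}$ shapes. Let $X$ be the least set of shapes closed under the following rule.

> If $\mu$ has shape $(\theta,U,V)$, and each $\beta$ in its support has either $\theta(\beta)=\theta$ or $(\theta(\beta),U',V')\in X$ for some $U'\subseteq U$ and $V'\subseteq V$, then $(\theta,U,V)\in X$.

**Lemma 6.** *A type $\alpha$ occurs in a model iff $(\theta(\alpha),U,V)\in X$ for some $U,V$.*

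*Proof.* ($\Rightarrow$) We show by well-founded induction on $\mu_x$ that the shape of $\mu_x$ is in $X$. Let $y$ be a successor of $x$ of type $\beta$. If $\mu_y=\mu_x$, then $\theta(\beta)=\theta(\mu_x)$. Otherwise the induction hypothesis applies to $\mu_y$.

($\Leftarrow$) We show that each member of $X$ is the shape of the census of an entire model. One can then add a root of type $\alpha$ that sees all of it.

Consider an application of the rule to $\mu$. For each $\beta$ in the support with $\theta(\beta)\neq\theta$, induction gives a model $M_\beta$ of shape $(\theta(\beta),U',V')$. Let $\nu$ be the census of their disjoint union. Let $w\in U$ be the sum of the vectors $\nu(\gamma)\gamma$ over the types $\gamma$ with finite $\nu(\gamma)$. Write $kw=\sum_{\beta\in\operatorname{supp}\mu}\lambda_\beta\beta$ with integers $k\ge1$ and $\lambda_\beta$.

Take $k$ copies of the union, and choose an integer $m\geq 1$ above all $\lambda_\beta$. For each $\beta\in\operatorname{supp}\mu$, add new worlds of type $\beta$.

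- If $\mu(\beta)$ is finite, add $m\mu(\beta)-\lambda_\beta$ of them.
- Otherwise add $\kappa_\beta$ of them, where the infinite cardinals $\kappa_\beta$ exceed all values of $\nu$ and are ordered like the values $\mu(\beta)$.

A new world of type $\beta$ sees exactly one copy of $M_\beta$ if $\theta(\beta)\ne\theta$. Otherwise it sees the entire structure.

The census of the result has the same spaces $U$ and $V$ as $\mu$. By (†), finite terms have $m$ times their value under $\mu$, and infinite terms are ordered as under $\mu$. So the census has profile $\theta$, and all worlds are correct. ∎

To compute $X$, it suffices to consider censuses with at most $4n$ types in their support. Among the types with infinite count, keep a basis of $V$. For each coordinate $i$, also keep one such type with $\alpha_i=1$ and maximal count, if there is one. By Carathéodory's theorem, the vector of the finite part is a positive rational combination of at most $2n$ of its types that span the same space. After clearing denominators, the shape is unchanged.

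We can therefore enumerate the supports, their infinite parts, and the orders on these. Each remaining test is a linear program of polynomial size, so $X$ is computable in exponential time.

### 5.2 Finite Preorders

In this subsection all models are finite and reflexive. A single world can no longer be duplicated, as $\boxdot(\#p=\#\neg p)$ shows, but a cluster can.

The *vector* of a set of worlds is the sum of their types. For a model $M$, let $\vec M$ be its vector, and let $\mathsf{sp}(M)$ be the span of the vectors of its clusters. All worlds of a cluster have the same profile $\theta$, and we then speak of a *$\theta$-cluster*. Adding a copy of a cluster that sees itself and the strict successors of the original gives a model again. This has the following consequence.

**(★)** If $c_1,\dots,c_k$ are the vectors of the clusters of $M$, and $m_1,\dots,m_k$ are positive integers, then $\sum m_ic_i$ is the vector of a model whose clusters are copies of those of $M$, each occurring at least once.

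Let $P_\theta\subseteq\mathbb Q^n$ be the set of vectors that satisfy exactly the listed constraints in $\theta$. It is closed under addition and positive scaling. Since the list contains the reverse of each inequality, $P_\theta$ is defined by equations and strict inequalities. It is open in the subspace $V_\theta$ defined by the equations.

A *family* $\mathbf W$ assigns a subspace $W_\theta\subseteq\mathbb Q^n$ to each profile. Families are compared and added pointwise. A model *obeys* $\mathbf W$ if the vector of each $\theta$-cluster lies in $W_\theta$.

Let $\Lambda(T,\mathbf W)$ consist of those $\eta\in\mathbb Q_{\ge0}^T$ whose restriction to the types of profile $\theta$ has its vector in $W_\theta$, for every $\theta$. Let $D(T,\mathbf W)=\{\vec\eta:\eta\in\Lambda(T,\mathbf W)\}$. Both are polyhedral cones. The relative interior of $\Lambda(T,\mathbf W)$ consists of its elements of maximal support, and it is mapped onto the relative interior of $D(T,\mathbf W)$.

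**Definition 3.** A family $\mathbf W$ is *$T$-sound* if each nonzero $W_\theta$ equals $\mathsf{sp}(N)$ for some $T$-model $N$ that obeys $\mathbf W$ and has $\vec N\in P_\theta$. It is *$T$-complete* if $\mathsf{sp}(R(x))\subseteq W_\theta$ for every world $x$ of profile $\theta$ in every $T$-model.

Taking disjoint unions shows that sums of $T$-sound families are $T$-sound.

**Lemma 7.** *Let $\mathbf W$ be $T$-sound, and put $D=D(T,\mathbf W)$ and $Z=\sum_\theta W_\theta$.*

1. *Let $\gamma\in\Lambda(T,\mathbf W)$ be nonzero and supported on types of profile $\theta$. Some $T$-model obeying $\mathbf W$ has its vector in $P_\theta$ and has a cluster whose census is a multiple of $\gamma$.*
2. *We have $\operatorname{span}D=Z$. Each point in the relative interior of $D$ has a positive multiple of the form $\vec M$, where $M$ is a $T$-model obeying $\mathbf W$ with $\mathsf{sp}(M)=Z$.*

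*Proof.* (1) Since $\vec\gamma\ne0$, we have $W_\theta\ne0$. Let $N$ be given by soundness, with cluster vectors $c_i$. Scale $\gamma$ so that it is integral and $\vec\gamma=\sum\lambda_ic_i$ with integers $\lambda_i$. For large $m$, (★) gives a model with vector $\sum(m-\lambda_i)c_i$. Add a cluster with census $\gamma$ that sees everything. The total vector is $m\vec N\in P_\theta$, so the new worlds are correct.

(2) Clearly $D\subseteq Z$. The cluster vectors of a $T$-model obeying $\mathbf W$ lie in $D$, so soundness gives $Z\subseteq\operatorname{span}D$.

The cone $\Lambda(T,\mathbf W)$ is generated by finitely many $\gamma$ as in (1). The cluster vectors in the disjoint union of their models generate $D$. A point in the relative interior is a positive combination of all these vectors, so (★) applies. ∎

A *$\theta$-solution* for $T$ and $\mathbf W$ is a pair $(\gamma,\eta)$ such that $\gamma\in\mathbb Q_{\ge0}^T$ is supported on types of profile $\theta$, $\eta\in\Lambda(T,\mathbf W)$, and $\vec\gamma+\vec\eta\in P_\theta$. It describes a possible top cluster together with its strict successors. Solutions are closed under addition.

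The procedure $\mathsf{Sat}(T,d)$ starts with the zero family $\mathbf W$, which it returns immediately if $d<0$. Otherwise it makes passes through all $\theta$ until a whole pass leaves $\mathbf W$ unchanged, and then returns $\mathbf W$.

Whenever there is a $\theta$-solution, let $C$ be the union of the supports of the first components of all $\theta$-solutions. Let $T'$ be the union of the supports of both components, and let $Z=\sum_\sigma W_\sigma$. The procedure then does the following.

- **(a)** If $\dim D(T',\mathbf W)=\dim D(T,\mathbf W)$, it sets $W_\theta:=Z+(\operatorname{span}C\cap(V_\theta+Z))$.
- **(b)** Otherwise it sets $\mathbf W:=\mathbf W+\mathsf{Sat}(T',d-1)$.

The family only grows, so the procedure terminates.

**Lemma 8.** *The family $\mathbf W$ returned by $\mathsf{Sat}(T,d)$ is $T$-sound. If $\dim D(T,\mathbf W)\le d$, then it is $T$-complete.*

*Proof.* We use induction on $d$. The case $d<0$ is trivial.

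*Soundness.* Step (b) preserves soundness by induction. For step (a), take a solution $(\gamma,\eta)$ in which both components have maximal support.

We claim that $\eta$ has maximal support in $\Lambda(T',\mathbf W)$. Types in $T'$ with a profile other than $\theta$ are in its support by definition. Suppose that a type $\alpha$ of profile $\theta$ is in the support of a member of $\Lambda(T',\mathbf W)$. Lemma 7(1) gives a model containing $\alpha$ whose census $\eta'$ makes $(0,\eta')$ a $\theta$-solution. So $\alpha\in\operatorname{supp}\eta$, which proves the claim.

Hence $\vec\eta$ lies in the relative interior of $D(T',\mathbf W)$. Since the dimensions agree, it also lies in that of $D(T,\mathbf W)$.

Let $u$ be zero or a member of a basis of $\operatorname{span}C\cap(V_\theta+Z)$. Choose $z\in Z$ with $u+z\in V_\theta$. For small rational $\varepsilon>0$:

- $\vec\gamma+\varepsilon u$ is a nonnegative combination of the types in $C$;
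- $\vec\eta+\varepsilon z$ lies in the relative interior of $D(T,\mathbf W)$;
- the sum of these two vectors lies in $P_\theta$.

After scaling, Lemma 7(2) realizes the second vector by a model. A $\theta$-cluster realizing the first vector, if that vector is nonzero, can be placed on top.

Take the disjoint union of these models over all $u$. Its vector lies in $P_\theta$. Since $\vec\gamma\in\operatorname{span}C\cap(V_\theta+Z)$, its clusters span exactly the new $W_\theta$, and it obeys the new family.

*Completeness.* Let $x$ be a world of profile $\theta$ in a $T$-model. We use an inner induction on $|R(x)|$. Let $\gamma$ be the census of the cluster of $x$, and $\eta$ that of its strict successors. By the inner induction, the strict successors form a model obeying $\mathbf W$. So $(\gamma,\eta)$ is a $\theta$-solution in the last pass.

If that pass used (a) for $\theta$, then $W_\theta$ contains $Z$ and $\vec\gamma$, and hence $\mathsf{sp}(R(x))$. If it used (b), then $R(x)$ is a $T'$-model, and the recursive call returned a family $\mathbf W'\le\mathbf W$. Thus

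$$\dim D(T',\mathbf W')\le\dim D(T',\mathbf W)<\dim D(T,\mathbf W)\le d.$$

So $\mathbf W'$ is $T'$-complete, and $\mathsf{sp}(R(x))\subseteq W'_\theta\subseteq W_\theta$. ∎

The family $\mathbf W=\mathsf{Sat}(\mathsf{Tp},n)$ is therefore sound and complete. By completeness and Lemma 7(1), a type occurs in a model iff it is in the support of some member of $\Lambda(\mathsf{Tp},\mathbf W)$.

It remains to bound the running time. Each call makes at most $n2^n+1$ passes, so there are $2^{O(n^2)}$ calls in total. Maximal supports are found by linear programming. They also give the dimensions: the span of $D(T',\mathbf W)$ is $\sum_\sigma(\operatorname{span}S_\sigma\cap W_\sigma)$, where $S_\sigma$ consists of the types of profile $\sigma$ in the maximal support of $\Lambda(T',\mathbf W)$.

We store subspaces by reduced echelon bases and must bound their bit size. Every $W_\theta$ is generated from $\{0\}$ by binary sums and the operation in (a). Each such step either returns one of its arguments or increases the dimension beyond that of its arguments. By induction, a generated space of dimension $j$ has an expression over $+$ and $\cap$ with at most $3\cdot2^j-2$ leaves, each of the form $\{0\}$, $\operatorname{span}C$ or $V_\theta$.

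Such a space is a projection of the solution space of an exponentially large linear system with coefficients of polynomial bit size. By Cramer's rule, its reduced basis has exponentially many bits. The whole procedure thus runs in exponential time.

## 6 Lower Bounds

**Theorem 4.** *Let $\mathcal K$ be a class of transitive frames that contains all finite strict partial orders or all finite partial orders. Over $\mathcal K$, satisfiability is ExpTime-hard for ML(#). It is ExpSpace-hard for ML(#) extended by a single constraint $\#p=1$.*

*Proof.* We first show how comparisons pass information to a successor, and then give the two reductions.

**Pointers.** Each *control world* satisfies $\mathit{Ctrl}$ and stores three $r$-bit labels in variables $\bar x,\bar y,\bar z$. The label $\bar x$ is its own. We use pairwise exclusive colors $q_1,\dots,q_r,q'_1,\dots,q'_r$, each of which implies $\mathit{Ctrl}$. With $Q=\bigvee_i q_i$, define

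$$\mathit{Ptr}(\bar q,\bar y)=\bigwedge_{i}\big(y_i\to\#(Q\wedge\neg x_i)<\#q_i\big)\wedge\big(\neg y_i\to\#(Q\wedge x_i)<\#q_i\big).$$

A world satisfying this formula has a $Q$-successor whose own label is the label stored in $\bar y$. Otherwise every $Q$-successor would be wrong in some bit, and adding the $r$ strict inequalities would give $\#Q<\#Q$. This also holds for infinite cardinals.

Conversely, the formula holds if, for each $i$, the correctly labeled $q_i$-successors outnumber all wrongly labeled $Q$-successors.

Fix an initial label $u_0$ and polynomial-time predicates $\mathit{Leaf}(u)$ and $\mathit{Rule}(u,u',u'')$ on labels. Using auxiliary variables, we express these by propositional formulas of polynomial size. Let $\Phi$ say that the current world is a control world labeled $u_0$ and, under $\boxdot$, that the colors are as described and

$$\mathit{Ctrl}\to\mathit{Leaf}(\bar x)\vee\big(\mathit{Rule}(\bar x,\bar y,\bar z)\wedge\mathit{Ptr}(\bar q,\bar y)\wedge\mathit{Ptr}(\bar q',\bar z)\big).$$

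A *derivation* is a finite binary tree of labels with root $u_0$ whose inner nodes respect $\mathit{Rule}$ and whose leaves satisfy $\mathit{Leaf}$. Every derivation gives a model of $\Phi$, as follows.

We define a set $R_t$ of worlds for each node $t$, from the leaves upwards. A *world for $t$* is a control world that stores the labels of $t$ and its children and has successor set $R_t$. For a leaf, $R_t$ is empty. For a node with children $t',t''$, the set $R_t$ consists of $R_{t'}\cup R_{t''}$ and, for each $i$,

- $|R_{t'}\cup R_{t''}|+2$ fresh worlds for $t'$ with color $q_i$, and
- equally many fresh worlds for $t''$ with color $q'_i$.

Finally, add one world for the root. The result is a finite strict partial order satisfying $\Phi$. Its reflexive closure also satisfies $\Phi$, since each world gains only one successor.

**ExpTime-hardness.** Take an alternating polynomial-space machine with binary branching that halts on all branches. Such machines capture ExpTime [Chandra et al., 1981]. Labels are configurations, $u_0$ is the initial one, and leaves are the accepting ones. The children of a universal configuration are its two successors. The children of an existential configuration are two copies of one successor.

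An accepting computation is a derivation, so it yields a model. Conversely, take a transitive model of $\Phi$. Each control world labeled by a reachable configuration carries a configuration from which the machine accepts, by induction on the height of its computation tree.

**ExpSpace-hardness.** Apply the Cook–Levin construction to an alternating exponential-time machine and its input. This gives a quantified Boolean formula $\Psi=\exists v_1\forall v_2\cdots$ in 3CNF with $N=2^m$ variables, where $m$ is polynomial in the input length. Whether a given triple of literals is a clause is decidable in polynomial time. Number the triples of literals from $0$ to $M-1$, where $M=(2N)^3$.

There are two kinds of labels, and each label stores a *weight* in bits $w_0,\dots,w_{m+1}$.

- A literal is a label of weight $1$.
- A tuple $(k,b,j)$, with $0\le k\le N$, $b\in\{0,1\}$ and $0\le j\le M$, is a label of weight $2N-k$.

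The initial label is $(0,0,0)$. The leaves are the literals and the labels $(N,b,M)$. A triple is *required* at $(k,b)$ if it is

- a clause of $\Psi$;
- a triple $(v_i,v_i,\neg v_i)$;
- a triple $(\ell,\ell,\ell)$, where $\ell$ is a literal over some $v_i$ with $i>k$; or
- for $k\ge1$, the triple $(\ell,\ell,\ell)$, where $\ell$ is the literal giving $v_k$ the value $b$.

For $j<M$, the first child of $(k,b,j)$ is $(k,b,j+1)$. The second child is a literal from triple $j$ if that triple is required, and repeats the first child otherwise. For $k<N$, the children of $(k,b,M)$ are $(k+1,0,0)$ and $(k+1,1,0)$ if $v_{k+1}$ is universal. They are two copies of one of these labels if it is existential.

We add variables $\mathit{Item}$, $p$, $G_i$, $A_i^+$ and $A_i^-$ for $0\le i\le m+1$. They are exclusive with one another and with $\mathit{Ctrl}$. Each item carries a literal, written in $m+1$ bits. Under $\boxdot$, we require the following of every control world, for all $i$:

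$$\#p=1,\qquad\#\neg p<\#\top,\qquad\#G_i=\#(p\vee G_0\vee\dots\vee G_{i-1}),$$

$$w_i\to\#A_i^+=\#(A_i^-\vee G_i),\qquad\neg w_i\to\#A_i^+=\#A_i^-,$$

$$\#\big(\mathit{Item}\vee\textstyle\bigvee_iA_i^-\big)=\#\bigvee_iA_i^+.$$

The first line makes the successor set finite and gives $\#G_i=2^i$. The other two lines then say that $\#\mathit{Item}$ equals the weight. We also require that a control world labeled by a literal sees only items carrying that literal. This is expressed bit by bit using $\Box$.

Suppose that the resulting formula has a transitive model. For a control world $x$, let $\mathit{Lit}(x)$ be the set of literals on the items that $x$ sees. This set shrinks along $R$, and its size is at most the weight of $x$. If $x$ is labeled by a literal $\ell$, then $\mathit{Lit}(x)=\{\ell\}$.

Let $x$ be labeled $(k,b,0)$. Following the pointers through $j=0,\dots,M$ shows that $\mathit{Lit}(x)$ meets every required triple. So it contains both literals of $v_i$ for $i>k$, and at least one for $i\le k$. Since its size is at most $2N-k$, it contains exactly one for each $i\le k$. It thus defines an assignment to $v_1,\dots,v_k$, which gives $v_k$ the value $b$ if $k\geq1$.

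The worlds of the next level reached from $x$ extend this assignment, with both values when $v_{k+1}$ is universal. At level $N$ the assignment satisfies every clause. Hence $\Psi$ is true.

Conversely, a winning strategy for $\Psi$ gives a derivation. Associate with each node $(k,b,j)$ the $2N-k$ literals that are not falsified by the current partial assignment. This set meets every required triple, so each literal child can be chosen from it. Associate with a literal node the corresponding singleton.

Create one item for each literal, one $p$-world, and $2^i$ worlds for each $G_i$, all without successors. Build the model as before, but also put into each $R_t$:

- the items associated with $t$;
- the $p$-world and all $G_i$-worlds;
- enough fresh $A_i^+$- and $A_i^-$-worlds without successors to make $\#A_i^+-\#A_i^-=w_i2^i$.

The literals associated with a child are among those of its parent, so $R_t$ contains exactly the intended items. The resulting finite strict order and its reflexive closure both satisfy the formula. ∎

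This completes the proofs of Theorems 2 and 3.

## 7 Outlook

Arithmetic on a transitive relation is decidable because the logic cannot prevent a successor from being duplicated, except for exponentially many relevant successors per world.

Two cases remain open, both for preorders. For GML(#) and PML we have only the lower bound, since duplicating a cluster also duplicates any relevant worlds in it. For ML(#), our procedure does not cover infinite preorders. Further natural steps are to add converse modalities and to pass from satisfiability to query entailment.
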